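\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}
\newtheorem*{quest}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pp}{\mathfrak{p}}

\title[Freeness of groups of invertible ideals]{Local conditions for the freeness of the group of invertible ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F05; 13A15; 06F20; 20K20}
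\keywords{Invertible ideals; strongly discrete Pr\"ufer domains; almost Krull domains; free abelian groups; lattice-ordered groups}

\begin{document}

\begin{abstract}
We prove that the group $\Inv(D)$ of invertible ideals is free for every strongly discrete Pr\"ufer domain $D$, as conjectured by Spirito, and for every almost Krull domain. For a Pr\"ufer domain it is enough, more generally, that in each value group the convex subgroups be well-ordered, the archimedean factors be finitely generated, and the factors of infinite level be cyclic. None of these three conditions can be dropped, and the result is optimal for finite-dimensional and for discrete value groups. In particular, the freeness of $\Inv(D)$ is not a local property, even for one-dimensional B\'ezout domains.
\end{abstract}

\maketitle

\section{Introduction}
The invertible ideals of a Dedekind domain $D$ form a free abelian group $\Inv(D)$, with the maximal ideals as a basis. If $D$ is only almost Dedekind, that is, locally a discrete valuation ring, this basis is no longer available, but the group remains free. Heubo-Kwegna, Olberding and Reinhart proved this for SP-domains with nonzero Jacobson radical \cite{HOR}. Spirito extended it to SP-scattered domains \cite{Sp-scattered}, and then showed that all almost Dedekind domains are SP-scattered \cite[Theorem 5.1 and Proposition 5.3]{Sp-bound}. The hypothesis of this last theorem is purely local, and one is led to ask which other local hypotheses have the same effect.

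The later results known to us all add a global assumption. In \cite{Sp-free}, freeness is shown to pass from the localizations to $D$ when $D$ is locally finite, or one-dimensional with scattered maximal space. The same paper conjectures that $\Inv(D)$ is free for every strongly discrete Pr\"ufer domain. This was proved in \cite{Sp-higher} in several cases, among them domains with Noetherian spectrum and rings of integer-valued polynomials over Dedekind domains. In a complementary direction, \cite{Sp-onedim} treats one-dimensional Pr\"ufer domains with countably many non-discrete primes, none of which lies in the perfect hull of the spectrum.

In this paper we prove the conjecture, and we locate, up to one range of cases, the limit of theorems of this kind. Call a value group \emph{admissible} if its convex subgroups form a well-ordered chain $\{C_\alpha\}$ with finitely generated factors $C_{\alpha+1}/C_\alpha$, and \emph{tame} if moreover these factors are cyclic for $\alpha\geq\omega$. Strongly discrete value groups and finitely generated value groups are tame. Our main result is that \emph{$\Inv(D)$ is free for every Pr\"ufer domain $D$ whose value groups are tame} (Theorem \ref{teor:tame}). Conversely, if $\Gamma$ is not admissible, or has a noncyclic factor with $\alpha\geq\omega\cdot2$, then there is a B\'ezout domain $D$ whose value groups at the maximal ideals embed in $\Gamma$ and such that $\Inv(D)$ is not free (Theorems \ref{teor:nonadm} and \ref{teor:omega2}).

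Section \ref{sect:sd} gives a short proof of the conjecture, with a decomposition of $\Inv(D)$ into groups of continuous functions (Theorem \ref{teor:sd}). In Section \ref{sect:fg} we prove a freeness criterion for modules over a Boolean space, and deduce that $\Inv(D)$ is free whenever $D$ is locally a Krull domain (Theorem \ref{teor:krull}). Section \ref{sect:tame} contains the main theorem, and shows that admissibility alone makes all subgroups of cardinality at most $\aleph_1$ free (Theorem \ref{teor:aleph1}). In Section \ref{sect:nonfree} we construct the counterexamples and obtain exact characterizations in four settings (Corollaries \ref{cor:single} and \ref{cor:class}). The case we do not settle is that of subgroups of cardinality larger than $\aleph_1$ when noncyclic factors occur with $\omega\leq\alpha<\omega\cdot2$.

\section{Preliminaries}
All groups are abelian, and $D$ is an integral domain with quotient field $K$. We write $U(A)$ for the group of units of a ring $A$.

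\subsection{Free groups}
A \emph{filtration} of a group $F$ is a well-ordered ascending chain of subgroups $F_\alpha$, continuous at limit ordinals, which starts at $0$ and has union $F$. If all its \emph{factors} $F_{\alpha+1}/F_\alpha$ are free, then $F$ is isomorphic to their direct sum, and so it is free.

A group is \emph{$\aleph_1$-free} if its countable subgroups are free. By Pontryagin's criterion, this holds if and only if it is torsion-free and its subgroups of finite rank are finitely generated. Hence $\aleph_1$-freeness is preserved by subgroups, by direct products, and by torsion-free quotients modulo finitely generated subgroups. A group having a filtration with $\aleph_1$-free factors is $\aleph_1$-free. See \cite[Chapter 3]{Fuchs}.

\subsection{Ordered groups}
By an \emph{ordered group} we mean a totally ordered one. Let $\Gamma$ be an ordered group and $a>0$, and let $\Gamma(a)$ be the convex subgroup generated by $a$. For $b\in\Gamma(a)$ put
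\[
\st(b/a):=\sup\{r\in\Q\mid ra\leq b\}.
\]
The map $b\mapsto\st(b/a)$ is a homomorphism $\Gamma(a)\to\R$, whose kernel $\Gamma^-(a)$ is the largest convex subgroup not containing $a$. The groups $\Gamma(a)/\Gamma^-(a)$ are the \emph{factors} of $\Gamma$. We write $b\ll a$ if $0<nb<a$ for all $n\geq1$. If the convex subgroups are well-ordered by inclusion, say $0=C_0\subset C_1\subset\cdots$, they form a filtration, and we call $C_{\alpha+1}/C_\alpha$ the factor of \emph{level} $\alpha$.

\begin{defin}
An ordered group is \emph{admissible} if its convex subgroups are well-ordered and its factors are finitely generated. An admissible group is \emph{tame} if its factors of infinite level are cyclic, and \emph{strongly discrete} if all its factors are cyclic.
\end{defin}

These properties pass to subgroups and to quotients by convex subgroups. Admissible groups are free.

\begin{lemma}\label{lemma:adm}
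Let $\Gamma$ be an admissible group.
\begin{enumerate}[(a)]
\item\label{adm:seq} There is no infinite sequence of elements $a_n>0$ such that $a_{n+1}\in\Gamma(a_n)$ and $\st(a_{n+1}/a_n)\in\{0,\frac12,\frac13,\ldots\}$ for all $n$.
\item\label{adm:irr} If $\Gamma$ is tame and $\st(b/a)$ is irrational for some $b\in\Gamma(a)$, then $\Gamma(a)$ is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{adm:seq} The chain $\Gamma(a_n)$ would be constant from some index $N$ on. The numbers $\st(a_n/a_N)$, for $n\geq N$, would then be reciprocals of unbounded integers, and these do not lie in a finitely generated subgroup of $\R$.

\ref{adm:irr} The factor $\Gamma(a)/\Gamma^-(a)$ is not cyclic, so its level is finite.
\end{proof}

\subsection{Pr\"ufer domains and $\ell$-groups}
We refer to \cite{AF,Gilmer} for the following facts. An \emph{ideal} of an $\ell$-group $G$ is a convex $\ell$-subgroup, and $G(a)$ is the ideal generated by $a$. An ideal $\pp$ is \emph{prime} if $G/\pp$ is totally ordered; we allow $\pp=G$. A set of elements $>0$ that is closed under finite meets is disjoint from some prime ideal. In particular, $G$ embeds in the product of its \emph{prime quotients} $G/\pp$.

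For $P\in\Spec(D)$, let $v_P\colon K^\ast\to\Gamma_P:=K^\ast/U(D_P)$ be the quotient map, with $\Gamma_P$ written additively. If $D$ is Pr\"ufer, $\Gamma_P$ is the value group of $D_P$, and it is a quotient of $\Gamma_M$ by a convex subgroup for each maximal ideal $M\supseteq P$. In this case $\Inv(D)$ is an $\ell$-group under reverse inclusion. Its prime quotients are the $\Gamma_P$, and its minimal prime ideals correspond to the maximal ideals of $D$. By the Krull--Jaffard--Ohm theorem, every $\ell$-group is isomorphic to $\Inv(D)$ for some B\'ezout domain $D$.

A Pr\"ufer domain is \emph{strongly discrete} if $P\neq P^2$ for each nonzero prime $P$. This says that each nonzero $\Gamma_P$ has a least positive element or, equivalently, that all the $\Gamma_P$ are strongly discrete.

\subsection{Boolean spaces}
Let $X$ be a Boolean (compact, Hausdorff, totally disconnected) space, and let $\cont(X,\Z)$ be its ring of continuous integer-valued functions. We use the theorem of N\"obeling \cite{Nobeling} in the form given by Bergman's proof \cite{Bergman}; see also \cite[proof of Theorem 5.4]{Scholze}.

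\begin{teor}\label{teor:NB}
Let $\{e_i\}_{i\in I}$ be a well-ordered family of idempotents generating the ring $\cont(X,\Z)$. Well-order the finite subsets of $I$ by setting $E<E'$ if the largest element of their symmetric difference is in $E'$. Then the products $e_E:=\prod_{i\in E}e_i$ that are not integral combinations of earlier products form a basis of $\cont(X,\Z)$.
\end{teor}

Let $F$ be a $\cont(X,\Z)$-module. For a closed set $Y$, let $F|_Y$ be the quotient of $F$ by the sum of the submodules $\chi_VF$, where $\chi_V$ is the characteristic function of a clopen set $V$ disjoint from $Y$. This $\cont(Y,\Z)$-module is a localization of $F$, so $F\mapsto F|_Y$ is exact and commutes with unions of chains. The \emph{stalk} at $x$ is $F_x:=F|_{\{x\}}$. For $m\in F$, we have $m_x=0$ if and only if $\chi_Vm=0$ for some clopen set $V\ni x$. Thus $\{x\mid m_x\neq0\}$ is closed, and $F$ embeds in $\prod_xF_x$.

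Now let $X$ be $\Spec(D)$ with the constructible topology, which is a Boolean space. Let $\G\subseteq\prod_P\Gamma_P$ be the $\cont(X,\Z)$-module of the families that are locally of the form $(v_P(z))_P$, with $z\in K^\ast$. Since $\{P\mid v_P(z)=0\}$ is open, the stalk of $\G$ at $P$ is $\Gamma_P$. Invertible ideals are Zariski-locally principal and are determined by their localizations, so
\[
\Inv(D)\text{ is isomorphic to a subgroup of }\G.
\]
If $D$ is Pr\"ufer, the ideal $D\cap z^{-1}D$ is finitely generated, and so $\{P\mid v_P(z)\geq0\}$ is clopen. Each element of $\G$ then has locally constant sign, and $\G$ is an $\ell$-group under the pointwise order. The same holds for $\G_Y:=\G|_Y$, which consists of the restrictions of these families to $Y$. Each ideal of $\G_Y$ is a submodule, and its stalks are convex subgroups.

\section{Strongly discrete domains}\label{sect:sd}
An element $s>0$ of an $\ell$-group is \emph{singular} if there is no $b>0$ with $2b\leq s$. In an almost Dedekind domain, the singular elements of $\Inv(D)$ are the finitely generated nonzero proper radical ideals. The next lemma belongs to the theory of Specker $\ell$-groups (see \cite{Conrad}); we include its proof.

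\begin{lemma}\label{lemma:specker}
If $s\in G$ is singular, then $G(s)\simeq\cont(X,\Z)$ for some Boolean space $X$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of primes not containing $s$, and let $\pp\in Y$. If $0<g<s$ in $G/\pp$, then $b:=(g\wedge(s-g))\vee0$ is nonzero, and $2b\leq s$ in every prime quotient, hence in $G$. So $s$ is the least positive element of $G/\pp$. Each $g\in G(s)$ therefore defines a bounded function $\hat g\colon Y\to\Z$ by $g\equiv\hat g(\pp)s\bmod\pp$, and $g\mapsto\hat g$ is an embedding of $\ell$-groups with $\hat s=1$. The element $((g-(n-1)s)\vee0)\wedge s$ is sent to the characteristic function of $\{\hat g\geq n\}$. Thus the image is spanned by the characteristic functions of a Boolean algebra of subsets of $Y$. Take for $X$ its Stone space.
\end{proof}

\begin{lemma}\label{lemma:singular}
A nonzero $\ell$-group whose prime quotients are strongly discrete has a singular element.
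\end{lemma}
\begin{proof}
Otherwise there is a sequence $a_n>0$ with $2a_{n+1}\leq a_n$. Choose a prime $\pp$ containing no $a_n$. In $G/\pp$, the convex subgroups generated by the $a_n$ are eventually equal. In the corresponding factor, which is $\Z$, the $a_n$ then give a strictly decreasing sequence of positive integers, which is absurd.
\end{proof}

\begin{teor}\label{teor:sd}
Let $D$ be a strongly discrete Pr\"ufer domain. Then there are Boolean spaces $X_\alpha$ such that
\[
\Inv(D)\simeq\bigoplus_\alpha\cont(X_\alpha,\Z).
\]
In particular, $\Inv(D)$ is free.
\end{teor}
\begin{proof}
Let $G:=\Inv(D)$. Define ideals $J_\alpha$ by recursion, starting from $J_0=0$ and taking unions at limit ordinals. If $J_\alpha\neq G$, then $G/J_\alpha$ has a singular element by Lemma \ref{lemma:singular}; let $J_{\alpha+1}/J_\alpha$ be the ideal it generates. We obtain a filtration of $G$. By Lemma \ref{lemma:specker} its factors have the form $\cont(X_\alpha,\Z)$, and they are free by Theorem \ref{teor:NB}.
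\end{proof}

\begin{oss}
For almost Dedekind domains, Lemma \ref{lemma:singular} is the existence of a noncritical maximal ideal \cite[Theorem 4.5]{Sp-bound}, and the chain $\{J_\alpha\}$ plays the role of the chain of overrings of \cite{Sp-scattered}.
\end{oss}

\section{Finitely generated stalks}\label{sect:fg}
Singular elements need not exist once a factor has rank two. We replace them by elements that are primitive in the stalks. As in \cite[Theorem 4.5]{Sp-bound}, these come from semicontinuity and Baire's theorem. In the next two statements, $X$ is a Boolean space and $F$ is a module over $R:=\cont(X,\Z)$.

\begin{lemma}\label{lemma:peel}
Let $W$ be a $G_\delta$ subset of $X$ such that $F_x$ is free of finite rank for all $x\in W$. Then $F$ has a filtration by submodules whose factors are cyclic $R$-modules with torsion-free stalks at all points of $W$.
\end{lemma}
\begin{proof}
We show that, if $F\neq0$, there is an $m'\neq0$ such that $F/Rm'$ has torsion-free stalks on $W$. This suffices for a transfinite recursion, because the property is preserved by unions of chains of submodules, and the stalks of the quotients on $W$ remain free of finite rank.

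If $F_x=0$ for all $x\in W$, any $m'\neq0$ will do. Otherwise, choose $m$ such that $Z:=\{x\in W\mid m_x\neq0\}$ is nonempty. Being a $G_\delta$ subset of a compact Hausdorff space, namely of $\{x\mid m_x\neq0\}$, $Z$ is a Baire space. For $x\in Z$, let $c(x)$ be the largest integer dividing $m_x$ in $F_x$. Divisibility by a fixed integer is an open condition, so the sets $\{c\leq n\}$ are closed in $Z$. Hence there is a clopen set $V$ meeting $Z$ such that $c$ is bounded on $V\cap Z$. Let $n$ be the maximum of $c$ on $V\cap Z$, attained at $x$. Shrinking $V$ around $x$, we can write $\chi_Vm=nm'$ with $m'=\chi_Vm'\neq0$.

Let $y\in W$ with $m'_y\neq0$. Then $y\in V\cap Z$ and, by the maximality of $n$, $m'_y$ is not divisible by any integer larger than $1$. So $F_y/\Z m'_y$ is torsion-free for every $y\in W$.
\end{proof}

The second half of the next proof is a form of Hill's closure argument \cite{Hill}.

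\begin{prop}\label{prop:sum}
Let $\pi\colon X\to T$ be a continuous map to a metrizable Boolean space, and let $T_0\subseteq T$ be countable. Suppose that:
\begin{enumerate}[(i)]
\item $F|_{\pi^{-1}(t)}$ is a free group for all $t\in T_0$;
\item $F_x$ is free of finite rank whenever $\pi(x)\notin T_0$.
\end{enumerate}
Then $F$ is a free group. In particular, $F$ is free if all its stalks are free of finite rank.
\end{prop}
\begin{proof}
The ring $S:=\cont(T,\Z)$ is countable, and $F$ is an $S$-module whose stalk at $t$ is $F_t=F|_{\pi^{-1}(t)}$. Apply Lemma \ref{lemma:peel} to $W:=X\setminus\pi^{-1}(T_0)$, and let $R/J$ be one of the factors. Well-order the idempotents of $R$, and filter $R/J$ by the $S$-submodules spanned by the initial segments of the products $e_E$. If $t\notin T_0$, then $(R/J)_t$ is a cyclic $\cont(\pi^{-1}(t),\Z)$-module with stalks $0$ or $\Z$, so it equals $\cont(Y,\Z)$ for some closed $Y\subseteq\pi^{-1}(t)$. By Theorem \ref{teor:NB}, the factors of the new filtration have stalk $0$ or $\Z$ at $t$.

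We have thus found a well-ordered family $\{m_\alpha\}$ such that the modules $F_\alpha:=\sum_{\beta<\alpha}Sm_\beta$ form a filtration of $F$ whose factors have free stalks outside $T_0$. For a set $\Theta$ of indices, put $F_\Theta:=\sum_{\alpha\in\Theta}Sm_\alpha$. Fix a basis $B_t$ of $F_t$ for each $t\in T_0$, and call $\Theta$ \emph{closed} if:
\begin{enumerate}[(a)]
\item $Sm_\alpha\cap F_\alpha\subseteq F_{\Theta\cap\alpha}$ for all $\alpha\in\Theta$;
\item $(F_\Theta)_t$ is spanned by a subset of $B_t$ for all $t\in T_0$.
\end{enumerate}
Unions of closed sets are closed. Since $S$ and $T_0$ are countable, a countable set of indices imposes only countably many requirements, each of which is met by adding finitely many indices. Iterating $\omega$ times, we see that every index lies in a countable closed set.

Let $\Theta$ be closed. We claim that $F_\Theta\cap F_\alpha=F_{\Theta\cap\alpha}$. Write an element of the left-hand side as a sum over $\Theta$ whose largest index $\beta$ is as small as possible. If $\beta\geq\alpha$, the last term lies in $Sm_\beta\cap F_\beta$, and (a) lets us lower $\beta$. This proves the claim. It follows that the images of the $F_\alpha$ form a filtration of $F/F_\Theta$ whose nonzero factors are among the $F_{\alpha+1}/F_\alpha$. So $F/F_\Theta$ has free stalks outside $T_0$, and by (b) also on $T_0$. It embeds in the product of its stalks, and is therefore $\aleph_1$-free.

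Adding one countable closed set at a time, we obtain a filtration of $F$ by modules $F_\Theta$ whose factors are countable and $\aleph_1$-free, hence free. For the last assertion, take $T$ to be a point and $T_0=\emptyset$.
\end{proof}

Recall that $D$ is \emph{almost Krull} if $D_M$ is a Krull domain for every maximal ideal $M$. Almost Dedekind domains are the almost Krull domains of dimension at most one.

\begin{teor}\label{teor:krull}
Suppose that, for every maximal ideal $M$, the ring $D_M$ is a locally finite intersection of valuation rings of $K$ with finitely generated value groups. Then $\Inv(D)$ is free. In particular, this holds if $D$ is almost Krull, and so if $D$ is locally Noetherian and integrally closed.
\end{teor}
\begin{proof}
Well-order $D\setminus\{0\}=\{d_\alpha\}$, and let $S_\alpha$ be the multiplicative set generated by the $d_\beta$ with $\beta<\alpha$. Put $H_{\alpha,P}:=U(S_\alpha^{-1}D_P)/U(D_P)$, and let $\G^\alpha$ be the submodule of the $f\in\G$ such that $f_P\in H_{\alpha,P}$ for all $P$. The condition $v_P(z)\in H_{\alpha,P}$ is open, since it says that $usz,usz^{-1}\in D$ for some $s\in S_\alpha$ and $u\in D\setminus P$. Hence the stalk of $\G^\alpha$ at $P$ is $H_{\alpha,P}$, and a comparison of stalks shows that the $\G^\alpha$ form a filtration of $\G$.

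The stalk of $\G^{\alpha+1}/\G^\alpha$ at $P$ is $U(A[1/d_\alpha])/U(A)$, where $A:=S_\alpha^{-1}D_P$. Localization commutes with locally finite intersections, so $A$ is also a locally finite intersection of valuation rings $V_i$ with finitely generated value groups. A unit of $A[1/d_\alpha]$ is a unit in every $V_i$ in which $d_\alpha$ is a unit. Therefore $U(A[1/d_\alpha])/U(A)$ embeds in the product of the value groups of the finitely many remaining $V_i$, and it is free of finite rank. By Proposition \ref{prop:sum} all the factors are free. Hence so are $\G$ and $\Inv(D)$.
\end{proof}

\section{Tame value groups}\label{sect:tame}
\begin{teor}\label{teor:tame}
Let $D$ be a Pr\"ufer domain such that $\Gamma_M$ is tame for every maximal ideal $M$. Then $\Inv(D)$ is free.
\end{teor}
\begin{proof}
All the $\Gamma_P$ are tame; we show that $\G$ is free. Consider pairs $(Y,a)$, where $Y\subseteq\Spec(D)$ is closed in the constructible topology and $a\in\G_Y$ is strictly positive at each point of $Y$. Call such a pair \emph{bad} if $\G_Y(a)/J$ is not free for some ideal $J\subseteq\G_Y(a)$. In that case $Y\neq\emptyset$.

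\smallskip
\emph{Step 1. If $J\subseteq I$ are ideals of $\G_Y$ and $I/J$ is not free, then there are $b\in I$ and a closed set $Y'\subseteq Y$ such that $(Y',b|_{Y'})$ is bad.}

Filter $I/J$ by ideals, adding one positive generator at a time. Some factor is not free, and it is a quotient of $\G_Y(b)$ by an ideal, for some $b>0$ in $I$. Take $Y':=\{P\in Y\mid b_P>0\}$.

\smallskip
\emph{Step 2. If $(Y,a)$ is bad, there is a bad pair $(Y',a')$ such that $Y'\subseteq Y$, $a'\in\G_{Y'}(a)$, and $\st(a'/a)$ is constant on $Y'$, with value in $\{0,\frac12,\frac13,\ldots\}$.}

Let $F:=\G_Y(a)/J$ be nonfree. The stalks of $F$ vanish outside the closed set $\{P\mid a_P\notin J_P\}$, so we may replace $Y$ by this set without changing $F$. Then $\st(f/a)=0$ on $Y$ for all $f\in J$.

Since signs are locally constant, $\st(b/a)\colon Y\to\R$ is continuous for every $b\in\G_Y(a)$. Let $O$ be the set of points at which $0<\st(b/a)<1$ for some $b$. It is the union of a well-ordered family of clopen sets $V_\alpha$, on each of which a single $b$ works. The submodules $\sum_{\beta<\alpha}\chi_{V_\beta}F$, followed by $F$, form a filtration. Its factors are the modules $F|_Z$, where $Z$ is one of the closed sets $V_\alpha\setminus\bigcup_{\beta<\alpha}V_\beta$ or $Y\setminus O$. One of these factors is not free.

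Suppose that this happens for $Z=Y\setminus O$. Subtracting multiples of $a$, we see that all the functions $\st(b/a)$ are integer-valued on $Z$. They define a homomorphism $\G_Z(a)\to\cont(Z,\Z)$, whose kernel $I$ is an ideal containing $J|_Z$. The image is free by Theorem \ref{teor:NB}, so $I/(J|_Z)$ is not free. Step 1 gives a bad pair $(Y',a')$ with $\st(a'/a)=0$.

Suppose instead that $F|_Z$ is not free and $0<\st(b/a)<1$ on $Z$. Consider the continuous map
\[
\pi\colon Z\longrightarrow\{-1,0,1\}^{\Q},\qquad
P\longmapsto(\mathrm{sign}(b_P-ra_P))_{r\in\Q}.
\]
The point $\pi(P)$ determines $\st(b_P/a_P)$. Let $T_0$ be the image of the set of points where this number is rational. Each rational value accounts for at most three points, so $T_0$ is countable. If $\pi(P)\notin T_0$, then $F_P$ is free of finite rank by Lemma \ref{lemma:adm}\ref{adm:irr}. By Proposition \ref{prop:sum}, there is a fibre $Y'$ over a point of $T_0$ such that $F|_{Y'}$ is not free. On $Y'$ we have $\st(b/a)=p/q$, with $0<p<q$ coprime. Choose integers $u,v$ with $up+vq=1$, and put $a':=ub+va$. Then $\st(a'/a)=1/q$ on $Y'$, so $\G_{Y'}(a')=\G_{Y'}(a)$ and $(Y',a')$ is bad.

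\smallskip
\emph{Step 3.} If $\G$ is not free, Steps 1 and 2 produce an infinite sequence of bad pairs $(Y_n,a_n)$ with $Y_{n+1}\subseteq Y_n$. By compactness the $Y_n$ have a common point $P$. The values of the $a_n$ at $P$ contradict Lemma \ref{lemma:adm}\ref{adm:seq}.
\end{proof}

Without tameness, the conclusion survives for small subgroups.

\begin{teor}\label{teor:aleph1}
Let $D$ be a Pr\"ufer domain such that $\Gamma_M$ is admissible for every maximal ideal $M$. Then every subgroup of $\Inv(D)$ of cardinality at most $\aleph_1$ is free.
\end{teor}
\begin{proof}
Consider the class of $\ell$-groups whose prime quotients are admissible. Its members embed in products of free groups, so they are $\aleph_1$-free. The class is closed under quotients by ideals. It is also closed under $\ell$-subgroups: if $\pp$ is a prime of $A\subseteq G$, choose a prime $\mathfrak q$ of $G$ avoiding the positive elements of $A\setminus\pp$; then $A/\pp$ is a quotient of a subgroup of $G/\mathfrak q$. It thus suffices to prove that a member $G$ of cardinality at most $\aleph_1$ is free.

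By a closure argument, $G$ has a filtration by countable $\ell$-subgroups $A$ with the following property: for $a,c\in A$ and $n\geq1$, if $|ng-a|\leq c$ has a solution $g\in G$, then it has one in $A$. We only need to show that $G/A$ is $\aleph_1$-free for such an $A$.

For an ideal $C$ of $A$, let $\widetilde C$ be the ideal of $G$ it generates; then $\widetilde C\cap A=C$. The group $G/(A+\widetilde C)$ is torsion-free. Indeed, if $|ng-a|\leq c\in C$ and $a'\in A$ solves the same inequality, then $n(g-a')\in\widetilde C$, and so $g-a'\in\widetilde C$.

Let $\pp$ be a prime of $A$. The ideals of $A$ containing $\pp$ form a continuous well-ordered chain $\{C_\beta\}$ with finitely generated factors. The images of the $\widetilde C_\beta$ and of $G$ form a filtration of $G/(A+\widetilde\pp)$, with factors
\[
\widetilde C_{\beta+1}/(\widetilde C_\beta+C_{\beta+1})
\qquad\text{and}\qquad G/\widetilde A.
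\]
The last one is in our class. Each of the others is a torsion-free quotient of the $\aleph_1$-free group $\widetilde C_{\beta+1}/\widetilde C_\beta$ by a finitely generated subgroup. Hence $G/(A+\widetilde\pp)$ is $\aleph_1$-free.

It remains to see that $G/A\to\prod_\pp G/(A+\widetilde\pp)$ is injective. Let $g\notin A$, and let $\Phi$ be the set of the $p\in A$ such that $|g-a|\leq p$ for some $a\in A$. Suppose that $|g-a_i|\leq p_i$ for finitely many $a_i,p_i\in A$ with $\bigwedge p_i=0$. Then $0\leq g-\bigvee(a_i-p_i)\leq\bigwedge2p_i=0$, so $g\in A$, a contradiction. Therefore some prime $\pp$ of $A$ is disjoint from $\Phi$, and $g\notin A+\widetilde\pp$.
\end{proof}

\section{Nonfree groups of invertible ideals}\label{sect:nonfree}
As abstract groups, the examples below follow standard patterns: nonfree groups attached to the branches of a tree or to a ladder system (see \cite{EM}), and their higher-dimensional versions, as in \cite{Shelah}. The task is to order them while controlling all the prime quotients.

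\begin{lemma}\label{lemma:real}
Let $\Gamma$ be an ordered group, $X$ a set and $G$ a subgroup of $\Gamma^X$. For an ultrafilter $\U$ on $X$, let $G_\U$ be the image of $G$ in the ordered group $\Gamma^X/\U$. Then there is a B\'ezout domain $D$ such that $G$ embeds in $\Inv(D)$ and, for each maximal ideal $M$, $\Gamma_M\simeq G_\U$ for some $\U$.
\end{lemma}
\begin{proof}
Let $L$ be the $\ell$-subgroup of $\Gamma^X$ generated by $G$, and choose $D$ with $\Inv(D)\simeq L$. As $\Gamma^X/\U$ is totally ordered, the image of $L$ in it is $G_\U$. Let $\pp$ be a minimal prime of $L$. The supports of the positive elements outside $\pp$ have the finite intersection property, so they belong to an ultrafilter $\U$. The kernel of $L\to G_\U$ is a prime contained in $\pp$, and thus equal to $\pp$.
\end{proof}

\begin{prop}\label{prop:cantor}
Let $A$ be a subgroup of an ordered group $\Gamma$ such that $\Gamma/A$ is countable and not free. Suppose that there are subgroups $A\subseteq\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ with union $\Gamma$, and retractions $\phi_k\colon\Gamma_k\to A$, such that each $\gamma\in\Gamma$ has the same sign as $\phi_k(\gamma)$ for all large $k$. Then there is a B\'ezout domain $D$ such that $\Gamma_M\simeq\Gamma$ for all maximal ideals $M$ and $\Inv(D)$ has a nonfree subgroup of cardinality $\aleph_1$.
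\end{prop}
\begin{proof}
Let $X:=\{0,1\}^\omega$, and let $B$ be the group of locally constant functions $X\to A$. For $\xi\in X$ and $\gamma\in\Gamma$, define $f_{\xi,\gamma}\colon X\to\Gamma$ as follows. Put $f_{\xi,\gamma}(\xi):=\gamma$. If $x$ first differs from $\xi$ at the coordinate $k$, let $f_{\xi,\gamma}(x)$ be $\phi_k(\gamma)$ if $\gamma\in\Gamma_k$, and $0$ otherwise. Let $G$ be generated by $B$ and all the $f_{\xi,\gamma}$.

Away from $\xi$, the function $f_{\xi,\gamma}$ is locally constant with values in $A$. Moreover, $f_{\xi,\gamma+\gamma'}=f_{\xi,\gamma}+f_{\xi,\gamma'}$ near $\xi$, and $f_{\xi,a}$ is constant for $a\in A$. Hence every $g\in G$ agrees with $f_{\xi,g(\xi)}$ near $\xi$, and so has locally constant sign. If $\U$ converges to $\xi$, evaluation at $\xi$ therefore gives $G_\U\simeq\Gamma$. Let $D$ be given by Lemma \ref{lemma:real}.

To find the nonfree subgroup we may shrink $G$, replacing $\Gamma$ by a countable subgroup that maps onto $\Gamma/A$ and is stable under the $\phi_k$. Then $B$ is countable. The map $g\mapsto(g(\xi)+A)_\xi$ induces an isomorphism $G/B\simeq\bigoplus_{\xi\in X}\Gamma/A$. Let $G'$ be the preimage of the sum of $\aleph_1$ of the summands. If $G'$ were free, $B$ would lie in a countable direct summand $B'$. As $B'/B$ involves only countably many $\xi$, a copy of $\Gamma/A$ would embed in the free group $G'/B'$, a contradiction.
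\end{proof}

\begin{teor}\label{teor:nonadm}
Let $\Gamma$ be an ordered group that is not admissible. Then there are a subgroup $\Gamma'\subseteq\Gamma$ and a B\'ezout domain $D$ such that $\Gamma_M\simeq\Gamma'$ for all maximal ideals $M$, and $\Inv(D)$ has a nonfree subgroup of cardinality at most $\aleph_1$. We can take $\Gamma'=\Gamma$ if the convex subgroups of $\Gamma$ are not well-ordered, if $\Gamma$ has a factor of infinite rank, or if $\Gamma$ is countable.
\end{teor}
\begin{proof}
In the first two cases, there are a convex subgroup $C$ and elements $e_k>0$, linearly independent modulo $C$, such that
\[
\text{for all }\gamma\notin C\text{ and }N\geq1,\qquad
N\,k!\,e_k<|\gamma|\quad\text{for all large }k.
\]
Indeed, given a chain $C_0\supsetneq C_1\supsetneq\cdots$ of convex subgroups, take $C:=\bigcap C_k$ and $e_k\in C_k\setminus C_{k+1}$. Given a factor $C'/C\subseteq\R$ of infinite rank, lift independent positive elements of it whose products with $k!$ tend to $0$; these exist because subgroups of $\R$ of rank two are dense.

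Since $\Q$ is divisible, there is a homomorphism $\psi\colon\Gamma\to\Q$ with $\psi(C)=0$ and $\psi(e_k)=1/k!$. Put
\[
A:=\ker\psi,\qquad
\Gamma_k:=\psi^{-1}\left(\tfrac1{k!}\Z\right),\qquad
\phi_k(\gamma):=\gamma-k!\,\psi(\gamma)\,e_k.
\]
Then $\Gamma/A\simeq\Q$. The maps $\phi_k$ fix $C$, and eventually preserve the sign of each $\gamma\notin C$. So Proposition \ref{prop:cantor} applies.

In the remaining case, some factor $C'/C$ has finite rank and is not finitely generated, so it is countable and not free. If $\Gamma$ is uncountable, replace it by a countable subgroup of $C'$ mapping onto $C'/C$. We then have a countable group $\Gamma=\{\gamma_0,\gamma_1,\ldots\}$ with a convex subgroup $A$ such that $\Gamma/A$ is not free. If $A=0$, take a valuation domain with value group $\Gamma$.

Otherwise, let $\Gamma_k:=A+\langle\gamma_0,\ldots,\gamma_k\rangle$. Write $\Gamma_k=A\oplus L$, with $L$ free of finite rank, and $\gamma_i=a_i+l_i$ for $i\leq k$. No nontrivial nonnegative combination of the nonzero $|l_i|$ vanishes. By Gordan's theorem of the alternative, there is a homomorphism $h\colon L\to\Z$ preserving the signs of all the $l_i$. Choose $e\in A$ larger than all the $|a_i|$, and set $\phi_k(a+l):=a+h(l)e$. Since $A$ is convex, $\phi_k$ preserves the signs of $\gamma_0,\ldots,\gamma_k$, and Proposition \ref{prop:cantor} applies again.
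\end{proof}

\begin{ex}
Let $\tau$ be a transcendental real number and $\Gamma:=\Z[\tau]\subseteq\R$. We obtain a one-dimensional B\'ezout domain $D$ such that $\Inv(D_P)$ is free for every prime $P$, while $\Inv(D)$ is not free. Thus the global hypotheses in the local-to-global results of \cite{Sp-free} cannot be removed.
\end{ex}

By Theorem \ref{teor:aleph1}, a counterexample with admissible value groups must have cardinality at least $\aleph_2$. The next construction attains this bound.

\begin{teor}\label{teor:omega2}
Let $\Gamma$ be an admissible group with a noncyclic factor of level at least $\omega\cdot2$. Then there is a B\'ezout domain $D$ such that $\Gamma_M$ embeds in $\Gamma$ for all maximal ideals $M$, and $\Inv(D)$ has a nonfree subgroup of cardinality $\aleph_2$.
\end{teor}
\begin{proof}
For a suitable irrational $\theta$, the group $\Gamma$ contains a copy of
\[
\Omega:=\Lambda\oplus\bigoplus_{\alpha<\omega\cdot2}\Z e_\alpha,
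\qquad\Lambda:=\Z+\Z\theta\subseteq\R,
\]
ordered so that $e_\alpha\ll e_\beta\ll1$ for $\alpha<\beta$. We construct a nonfree group $G$ of $\Lambda$-valued functions such that every $G_\U$ embeds in $\Omega$. The theorem then follows from Lemma \ref{lemma:real}.

\smallskip
\emph{The construction.} As $\Lambda$ is dense in $\R$, we can choose positive numbers $\varepsilon_{k,n}\in\Lambda$, for $0\leq n\leq k$, such that
\begin{equation}\label{eq:eps}
\varepsilon_{k,n+1}\geq(k+1)\,\varepsilon_{k,n}\quad(n<k),
\qquad
2^k(k+1)\,\varepsilon_{k+1,k+1}\leq\varepsilon_{k,0}.
\end{equation}
Fix a set $\Xi\subseteq\{0,1\}^\omega$ of cardinality $\aleph_1$. For each $\delta<\omega_2$ of cofinality $\omega$, fix an increasing sequence $\eta_\delta$ of length $\omega$ cofinal in $\delta$. Let $X$ be the set of pairs $(s,t)$ of finite sequences, $s$ in $\{0,1\}$ and $t$ in $\omega_2$. The \emph{box} $[s,t]$ is the set of pairs $(s',t')$ such that $s'$ extends $s$ and $t'$ extends $t$.

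Given $\xi\in\Xi$ and $\delta$, define functions on $X$ as follows. Let $i=i_\xi$ be the length of the longest common initial segment of $s$ and $\xi$, let $j=j_\delta$ be the same for $t$ and $\eta_\delta$, and let $m:=\min(i,j)$. Let $u_n$ be $\varepsilon_{2i+1,n}$ if $n\leq i$ and $0$ otherwise; let $w_n$ be $\varepsilon_{2j,n}$ if $n\leq j$ and $0$ otherwise. Put
\[
b^\xi_n:=2u_{n+1}-u_n,\qquad a^\delta_n:=2w_{n+1}-w_n,
\]
\[
g_n^{\xi,\delta}:=
\begin{cases}
u_n+w_n-2^{m-n}u_m&\text{if }n\leq j\leq i,\\
u_n+w_n-2^{m-n}w_m&\text{if }n\leq i<j,\\
0&\text{if }m<n.
\end{cases}
\]
Let $G$ be generated by all the functions $\lambda\chi_Q$, $\chi_Qb_n^\xi$, $\chi_Qa_n^\delta$ and $g_n^{\xi,\delta}$, where $\lambda\in\Lambda$ and $Q$ is a box. Then $|G|=\aleph_2$. Distinguishing the cases $m>n$, $m=n$ and $m<n$, we find
\begin{equation}\label{eq:rel}
2g_{n+1}^{\xi,\delta}-g_n^{\xi,\delta}=\chi_Q\,(a_n^\delta+b_n^\xi)+c,
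\qquad Q=[\xi|_{n+1},\eta_\delta|_{n+1}],
\end{equation}
where $c$ is supported on $\{m=n\}$ and is a $\Lambda$-combination of the characteristic functions of the boxes $[\xi|_k,\eta_\delta|_l]$, with $k,l\in\{n,n+1\}$.

\smallskip
\emph{The groups $G_\U$.} We work modulo $\U$. Each $\chi_Q$ is $0$ or $1$. Each $i_\xi$ is either constant or tends to infinity, and the latter happens for at most one $\xi$. The same holds for the $j_\delta$. If $i_\xi$ is constant then $b_n^\xi\in\Lambda$; if $j_\delta$ is constant then $a_n^\delta\in\Lambda$; if both are constant then $g_n^{\xi,\delta}\in\Lambda$. If $i_\xi\to\infty$ and $j_\delta$ is constant, the identity
\[
u_n-2^{m-n}u_m=-\sum_{l=n}^{m-1}2^{l-n}b_l^\xi
\]
shows that $g_n^{\xi,\delta}\in\Lambda+\sum_l\Z b_l^\xi$. Symmetrically, $g_n^{\xi,\delta}\in\Lambda+\sum_l\Z a_l^\delta$ if $j_\delta\to\infty$ and $i_\xi$ is constant.

Thus $G_\U$ is generated by $\Lambda$, by the $b_n$ of the exceptional $\xi$, by the $a_n$ of the exceptional $\delta$, and by the $g_n$ of this pair, as far as these exist. By \eqref{eq:eps}, $b_0\ll b_1\ll\cdots\ll1$, and likewise for the $a_n$. So $G_\U$ embeds in $\Omega$ unless both $\xi$ and $\delta$ exist.

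Suppose that both exist and that $j\leq i$ on a set in $\U$. By \eqref{eq:eps}, $2^m\max_lu_l\leq w_0/(2j+1)$ on that set. Hence $g_n/w_n\to1$ and
\[
b_0\ll b_1\ll\cdots\ll g_0\ll g_1\ll\cdots\ll1.
\]
By \eqref{eq:rel}, $a_n=2g_{n+1}-g_n-b_n$ modulo $\U$. Therefore
\begin{equation}\label{eq:stalk}
G_\U=\Lambda\oplus\bigoplus_n\Z b_n\oplus\bigoplus_n\Z g_n\simeq\Omega.
\end{equation}
If instead $i<j$ on a set in $\U$, then $2^m\max_lw_l\leq u_0/(2i+2)$, and the same argument applies with the $a_n$ and the $b_n$ exchanged.

\smallskip
\emph{The group $G$ is not free.} For $\gamma<\omega_2$, let $G_\gamma$ be spanned by the generators in which the index $\delta$ and the entries of the sequence $t$ defining the box, when present, are smaller than $\gamma$. These groups have cardinality at most $\aleph_1$ and form a continuous chain with union $G$. Suppose that $G$ has a basis. The $\gamma$ such that $G_\gamma$ is spanned by a subset of the basis form a closed unbounded subset of $\omega_2$, so one of them, say $\delta$, has cofinality $\omega$. Then $G/G_\delta$ is free.

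The countably many elements $\chi_Qa_n^\delta$, with $Q=[s,\eta_\delta|_l]$, have images in a countable direct summand $H$ of $G/G_\delta$. The terms $\chi_Qb_n^\xi$ and $c$ in \eqref{eq:rel} lie in $G_\delta$. So $g_0^{\xi,\delta}$ is divisible by all powers of $2$ in the free group $(G/G_\delta)/H$, and hence its image in $G/G_\delta$ lies in $H$. As $\Xi$ is uncountable, there are $\xi\neq\xi'$ with
\[
g_0^{\xi,\delta}-g_0^{\xi',\delta}\in G_\delta.
\]
Let $\U$ be a nonprincipal ultrafilter containing $\{(\xi|_k,\eta_\delta|_k)\mid k<\omega\}$. By \eqref{eq:stalk}, there is a homomorphism $G_\U\to\Q$ that kills $\Lambda$ and the $b_n^\xi$ and sends $g_n^{\xi,\delta}$ to $2^{-n}$. It also kills the $a_n^\delta$. By the previous part of the proof, $G_\delta$ maps into $\Lambda+\sum\Z b_n^\xi$, and $g_0^{\xi',\delta}$ maps into $\Lambda+\sum\Z a_n^\delta$. So the homomorphism kills $g_0^{\xi,\delta}$, a contradiction.
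\end{proof}

We conclude with the cases in which the positive and the negative results meet.

\begin{cor}\label{cor:single}
Let $\Gamma$ be an ordered group, and consider the following statement: $\Inv(D)$ is free for every Pr\"ufer domain $D$ such that $\Gamma_M\simeq\Gamma$ for all maximal ideals $M$.
\begin{enumerate}[(a)]
\item If $\Gamma$ has finitely many convex subgroups, the statement holds if and only if $\Gamma$ is finitely generated.
\item If all factors of $\Gamma$ are cyclic, the statement holds if and only if $\Gamma$ is strongly discrete.
\end{enumerate}
\end{cor}
\begin{proof}
The conditions are sufficient by Theorem \ref{teor:tame}. If they fail, $\Gamma$ is not admissible. In (a) it is then countable or has a factor of infinite rank, and in (b) its convex subgroups are not well-ordered. So Theorem \ref{teor:nonadm} applies with $\Gamma'=\Gamma$.
\end{proof}

\begin{cor}\label{cor:class}
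Let $\mathcal K$ be a class of ordered groups closed under isomorphisms and subgroups. Let $D$ range over the Pr\"ufer domains such that $\Gamma_M\in\mathcal K$ for all maximal ideals $M$.
\begin{enumerate}[(a)]
\item All subgroups of cardinality at most $\aleph_1$ of all the groups $\Inv(D)$ are free if and only if every member of $\mathcal K$ is admissible.
\item Suppose that $\mathcal K$ is also closed under finite lexicographic products. Then all the groups $\Inv(D)$ are free if and only if either every member of $\mathcal K$ is finitely generated or every member of $\mathcal K$ is strongly discrete.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) follows from Theorems \ref{teor:aleph1} and \ref{teor:nonadm}, and the sufficiency in (b) from Theorem \ref{teor:tame}. For the necessity, all members are admissible by (a). Suppose that $\Gamma_1\in\mathcal K$ is not strongly discrete and $\Gamma_2\in\mathcal K$ is not finitely generated. Then $\Gamma_1$ has a noncyclic factor and $\Gamma_2$ has infinitely many factors. The lexicographic product $\Gamma_1\times\Gamma_2\times\Gamma_2$ has a noncyclic factor of level at least $\omega\cdot2$, and Theorem \ref{teor:omega2} applies.
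\end{proof}

For an arbitrary class closed under subgroups, Theorems \ref{teor:tame}, \ref{teor:nonadm} and \ref{teor:omega2} leave exactly one case undecided. A positive answer to the following question would complete the classification.

\begin{quest}
Let $D$ be a Pr\"ufer domain whose value groups are admissible and have cyclic factors at all levels $\geq\omega\cdot2$. Is $\Inv(D)$ free?
\end{quest}

\end{document}
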